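\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\CHom}{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
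\newtheorem*{thmfib}{Theorem~\ref{main}}
\newtheorem*{thmhpd}{Theorem~\ref{hpd}}
\newtheorem*{thmci}{Theorem~\ref{ci}}

\title[A short proof of Kuznetsov's theorem on quadric fibrations]
{A short proof of Kuznetsov's theorem\\ on derived categories of quadric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's semiorthogonal decomposition of the derived category of
a flat quadric fibration, valid over any noetherian base. The monomial basis of the Clifford
algebra yields one exact sequence, which identifies the right adjoint of the spinor functor on
the nontrivial component with the pushforward to the base. Full faithfulness and generation
both follow. As applications we recover the Homological Projective Duality for the double
Veronese embedding and, without using the general theory of this duality, the description
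of the derived category of a complete intersection of quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Derived categories of quadrics are described by Clifford algebras. For one smooth quadric
this is a theorem of Kapranov~\cite{Ka}, whose counterpart in $K$-theory is due to
Swan~\cite{S}. Bondal and Orlov treated intersections of two even-dimensional quadrics
in~\cite{BO1} and stated the answer for any number of quadrics in~\cite{BO2}.
Kuznetsov~\cite{K1} proved their statement by means of the following theorem on families.

\begin{thmfib}[{\cite[Theorem 4.2]{K1}}]
Let $p:\CX\to S$ be a flat quadric fibration of relative dimension $n-2\ge0$ over a noetherian
scheme, and let $\CB_0$ be its even Clifford algebra. There is a fully faithful functor
$\Phi:\D^b(S,\CB_0)\to\D^b(\CX)$ such that
$$
\D^b(\CX)=\big\langle\Phi(\D^b(S,\CB_0)),\ p^*\D^b(S)(1),\ \dots,\ p^*\D^b(S)(n-2)\big\rangle.
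$$
\end{thmfib}

In~\cite{K1} the base is a smooth variety in characteristic zero. The proof there sets up
Koszul duality and noncommutative projective schemes over $S$, resolves the diagonals of both
$\CX$ and $(S,\CB_0)$, and uses these resolutions to compute both compositions of $\Phi$ with
its left adjoint. Auel, Bernardara and Bolognesi~\cite{ABB} extended this argument to more
general bases. Another proof, by Ballard, Deliu, Favero, Isik and Katzarkov~\cite{BDFIK},
goes through matrix factorizations, variation of GIT quotients and homological perturbation.

The purpose of this paper is to give a proof that needs none of these tools. Let $\CR$ be the
right orthogonal to the $n-2$ copies of $\D^b(S)$. We use Kuznetsov's functor
$\Phi(M)=p^*M\otimes_{\CB_0}\CE$, where $\CE$ is the spinor bundle. It is nearly immediate from
the definition that $\Phi$ lands in $\CR$ and that $Rp_*\Phi(M)\cong M$. A Koszul complex
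shows that $Rp_*$ kills no nonzero object of $\CR$. Thus the theorem follows if
\emph{the right adjoint of $\Phi$ agrees with $Rp_*$ on $\CR$}. This in turn follows from
an exact sequence
$$
0\to\CO_\CX\to\CE\to p^*\CQ_1(1)\to\dots\to p^*\CQ_{n-2}(n-2)\to0
$$
with vector bundles $\CQ_k$ on $S$, whose exactness is checked by pairing off monomials.
In particular, we never compute $\mathsf{Ext}$-groups between spinor bundles. Beyond the
formalism of derived functors, we use only the monomial basis of a Clifford algebra and the
basic theorems on cohomology of projective space.

The other two theorems of~\cite{K1} are consequences. Let $W$ be a vector space of dimension
$n\ge2$ over a field.

\begin{thmhpd}[{\cite[Theorem 5.4]{K1}}]
The double Veronese embedding $\PP(W)\to\PP(S^2W)$ has $(\PP(S^2W^*),\CB_0)$ as its
Homological Projective Dual.
\end{thmhpd}

\begin{thmci}[{\cite[Theorem 5.5]{K1}}]
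Let $X\subset\PP(W)$ be a complete intersection, possibly singular, defined by a space of
quadrics $L$ of dimension $r\ge1$. Put $d=n-2r$. Then
\begin{align*}
\D^b(X)&=\langle\D^b(\PP(L),\CB_0),\CO_X(1),\dots,\CO_X(d)\rangle&&\text{if $d\ge0$,}\\
\D^b(\PP(L),\CB_0)&=\langle\CB_d,\dots,\CB_{-1},\D^b(X)\rangle&&\text{if $d\le0$,}
\end{align*}
where $\CB_k$ are the graded components of the Clifford algebra.
\end{thmci}

In~\cite{K1} the last result is obtained from the main theorem of Homological Projective
Duality~\cite{K2}. We deduce it directly, using only Orlov's decomposition~\cite{O1} of the
total space of a linear system in addition to Theorem~\ref{main} and standard facts.

Several ingredients come from earlier work. The bundle $\CE$, its two-term resolution,
Lemma~\ref{blocks}, and the device of including an isotropic vector in a basis are
in~\cite{K1}; we prove everything we need about them. The exact sequence above is a variant of
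the truncated Tate resolutions used by Swan and Kapranov. The closest precedent is
Addington's use of such resolutions to prove generation for intersections of at most four
quadrics~\cite[\S5]{A}, which we follow in Lemma~\ref{theta}. The sheaves in $\CR$ are
relative Ulrich sheaves, and the idea of recovering a Clifford module from the sections of
such a sheaf goes back to~\cite{BEH}; see~\cite{MM} for vector bundles in families.
Lemma~\ref{zero} is a standard argument, cf.~\cite{O2}. Proposition~\ref{ff} adapts the
comparison of two decompositions in~\cite{T,JLX}, which originates in~\cite{K2}. What appears
to be new is the identification of the adjoint with the pushforward as a proof of both
halves of Theorem~\ref{main}.

Section~2 collects standard facts. Section~3 constructs the exact sequence, and Section~4
proves Theorem~\ref{main}. Section~5 contains the two applications.

\section{Preliminaries}

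All schemes are noetherian. We write $\D^b(S)$ for the bounded derived category of coherent
sheaves and $\D^b(S,\CB_0)$ for that of coherent right modules over a coherent algebra
$\CB_0$. As usual, we identify them with the categories of complexes of quasicoherent sheaves
with bounded coherent cohomology. An object is {\sf built from} some objects if it lies in the
triangulated subcategory they generate.

\subsection{Semiorthogonal decompositions}

The notation $\CT=\langle\CA_1,\dots,\CA_m\rangle$ means that the full triangulated
subcategories $\CA_k$ generate $\CT$ and that $\Hom(\CA_k,\CA_l)=0$ for $k>l$.

\begin{lemma}[\cite{B}]\label{sod}
If $F:\CT'\to\CT$ is a fully faithful triangulated functor with a right adjoint $F^!$, then
$\CT=\langle\Ker F^!,F(\CT')\rangle$. In particular, $F$ is an equivalence if $\Ker F^!=0$.
If $\CA_1,\dots,\CA_m$ is a semiorthogonal sequence of images of such functors, then
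$\CT=\langle\langle\CA_1,\dots,\CA_m\rangle^\perp,\CA_1,\dots,\CA_m\rangle$.
\end{lemma}
\begin{proof}
We have $\Ker F^!=F(\CT')^\perp$, and $F^!$ kills the cone of the counit $FF^!G\to G$.
For the last claim, apply this to $\CA_m,\dots,\CA_1$ in turn.
\end{proof}

\subsection{Projective bundles}

Let $\pi:\PP_S(E)\to S$ be the bundle of lines in a vector bundle of rank $n$.
For $N\in\D^b(S)$ we have
\begin{equation}\label{proj}
N\xrightarrow{\ \sim\ }R\pi_*\pi^*N,\qquad
R\pi_*(\pi^*N(-k))=0\quad\text{for $1\le k\le n-1$.}
\end{equation}

\subsection{Clifford algebras}\label{pbw}

Let $q$ be any quadratic form on a free module $V$ over a commutative ring, and let
$e_1,\dots,e_n$ be any basis of $V$. Then the algebra $T^\bullet(V)/(v\otimes v-q(v))$ is a
free module with basis
$$
e_I=e_{i_1}\cdots e_{i_l},\qquad I=\{i_1<\dots<i_l\}\subset\{1,\dots,n\};
$$
see \cite[\S9, no.~3, Th\'eor\`eme~1]{Bou}.

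\section{The Clifford complex of a quadric fibration}

We fix the following data:
\begin{itemize}
\item a noetherian scheme $S$, a vector bundle $E$ of rank $n\ge2$, and a line bundle $\CL$;
\item a nowhere vanishing map $\sigma:\CL\to S^2E^*$, also regarded as a quadratic form
$q:E\to\CL^*$;
\item the zero locus $i:\CX\to\PP_S(E)$ of $\sigma$, with the projection $p=\pi\circ i:\CX\to S$.
\end{itemize}
Such a morphism $p$ is called a {\sf flat quadric fibration}. The symbol $(k)$ denotes the twist by
the $k$-th power of the Grothendieck line bundle on $\PP_S(E)$ or on $\CX$.

Given a local basis of $E$ and a point of $S$, one of the values $q(e_a)$, $q(e_a+e_b)$ is
nonzero at that point, because $\sigma$ is. So locally we can choose a basis such that
$q(e_n)$ generates $\CL^*$. We call it {\sf adapted}. In the dual coordinates $x_1,\dots,x_n$,
with $\CL^*$ trivialized by $q(e_n)$, the polynomial $\sigma$ is monic in $x_n$. Hence $p$ is
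indeed flat, and multiplication by $\sigma$ is injective on $\pi^*N$ for every quasicoherent
sheaf $N$ on $S$.

\subsection{The graded Clifford algebra}

Put
$$
\CB=\bigoplus_{k\in\ZZ}\CB_k=
\Big(T^\bullet(E)\otimes\bigoplus_{j\in\ZZ}(\CL^*)^j\Big)\Big/\big(v\otimes v-q(v)\big),
\qquad \deg E=1,\quad\deg\CL^*=2.
$$
Then $\CB_0$ is the {\sf even Clifford algebra}, and the $\CB_k$ are the bimodules so denoted
in~\cite{K1} (cf.~\cite[Appendix~A]{ABB}). The last vector of an adapted basis is invertible
in $\CB$, so locally $\CB_k=\CB_0e_n^k=e_n^k\CB_0$. Therefore
$$
M\mapsto M_k:=M\otimes_{\CB_0}\CB_k
$$
is an exact autoequivalence of the category of right $\CB_0$-modules, with
$(M_k)_l=M_{k+l}$ and $M_2=M\otimes\CL^*$.

Let $\FB\subset\CB$ be the subalgebra generated by $E$ and $\CL^*$, and put
$$
\CQ_k=\CB_k/\FB_k.
$$
Take any local basis of $E$ and a local generator $t$ of $\CL^*$. By \S\ref{pbw}, applied over
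$\CO_S[t,t^{-1}]$, the monomials $e_It^j$ with $|I|+2j=k$ form a basis of $\CB_k$. Those with
$j\ge0$ form a basis of $\FB_k$, and those with $j<0$ a basis of $\CQ_k$. Thus $\CQ_k$ is a
vector bundle, and
\begin{equation}\label{qk}
\CQ_k=\CB_k\ \text{ for $k<0$},\qquad \CQ_0=\CB_0/\CO_S,\qquad \CQ_k=0\ \text{ for $k>n-2$}.
\end{equation}
All these constructions commute with base change.

\subsection{The spinor bundle}

For a right $\CB_0$-module $M$, right multiplication by the tautological line
$\CO(-1)\subset\pi^*E\subset\pi^*\CB_1$ gives maps
$$
\delta:\pi^*M_{k-1}(-1)\to\pi^*M_k.
$$
The relation $v^2=q(v)$ says that $\delta^2=\sigma$. Taking $M=\CB_0$ and restricting to $\CX$,
we get a complex of left $p^*\CB_0$-modules with terms $p^*\CB_k(k)$. The {\sf spinor bundle} is
$$
\CE=\Coker\big(\delta:p^*\CB_{-1}(-1)\to p^*\CB_0\big),
$$
and we let $s:\CO_\CX\to\CE$ be the class of $1$. Since $\FB$ is closed under multiplication
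by $E$, we also get a quotient complex of vector bundles on $\CX$, the {\sf Clifford complex}
\begin{equation}\label{complex}
\dots\to p^*\CQ_{-1}(-1)\to p^*\CQ_0\to p^*\CQ_1(1)\to\dots\to p^*\CQ_{n-2}(n-2)\to0.
\end{equation}

\begin{proposition}\label{key}
The sheaf $\CE$ is locally free, the complex~\eqref{complex} is exact, and there is an exact
sequence
\begin{equation}\label{seq}
0\to\CO_\CX\xrightarrow{\ s\ }\CE\to p^*\CQ_1(1)\to\dots\to p^*\CQ_{n-2}(n-2)\to0.
\end{equation}
\end{proposition}
\begin{proof}
Locally on $\CX$, choose a basis of $p^*E$ whose last vector $e_n$ generates the tautological
line. Then $e_n^2=0$ and $\delta$ is right multiplication by $e_n$, so
$$
\delta(e_It^j)=
\begin{cases}e_{I\cup\{n\}}t^j&\text{if $n\notin I$,}\\0&\text{if $n\in I$.}\end{cases}
$$
Hence in each term of~\eqref{complex} both the kernel and the image of $\delta$ are spanned by
the monomials with $n\in I$ and $j<0$. Also, $\CE$ is free on the monomials of degree zero
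with $n\notin I$. One of these is $1$, so $s$ is injective. Finally, by~\eqref{qk} the cokernel
of $s$ is the cokernel of $p^*\CQ_{-1}(-1)\to p^*\CQ_0$, and so~\eqref{complex}
gives~\eqref{seq}.
\end{proof}

\section{The semiorthogonal decomposition of a quadric fibration}

For a quasicoherent right $\CB_0$-module $M$ put
$$
\Phi(M)=p^*M\otimes_{p^*\CB_0}\CE=\Coker\big(\delta:p^*M_{-1}(-1)\to p^*M\big).
$$
We check in Lemma~\ref{phi} that $\Phi$ is exact, so it acts on derived categories termwise.

\begin{theorem}\label{main}
The functor $\Phi:\D^b(S,\CB_0)\to\D^b(\CX)$ and the functors $N\mapsto p^*N(k)$,
$1\le k\le n-2$, are fully faithful, and
$$
\D^b(\CX)=\big\langle\Phi(\D^b(S,\CB_0)),\ p^*\D^b(S)(1),\ \dots,\ p^*\D^b(S)(n-2)\big\rangle.
$$
\end{theorem}

We prepare the proof with four lemmas about the subcategory
$$
\CR=\{G\in\D^b(\CX)\mid Rp_*(G(-k))=0\ \text{ for $1\le k\le n-2$}\}.
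$$

\begin{lemma}\label{blocks}
The functors $N\mapsto p^*N(k)$, $1\le k\le n-2$, are fully faithful, and
$\D^b(\CX)=\langle\CR,p^*\D^b(S)(1),\dots,p^*\D^b(S)(n-2)\rangle$.
\end{lemma}
\begin{proof}
We may assume $n\ge3$. The exact sequence
$$
0\to\pi^*(N\otimes\CL)(-2)\xrightarrow{\ \sigma\ }\pi^*N\to i_*p^*N\to0
$$
and~\eqref{proj} show that $N\to Rp_*p^*N$ is an isomorphism and that $Rp_*(p^*N(-k))=0$ for
$1\le k\le n-3$. The right adjoint of $N\mapsto p^*N(k)$ is $G\mapsto Rp_*(G(-k))$, so these
facts give full faithfulness and semiorthogonality. Now apply Lemma~\ref{sod}.
\end{proof}

\begin{lemma}\label{phi}
The functor $\Phi$ is exact. For $M\in\D^b(S,\CB_0)$ we have $\Phi(M)\in\CR$, and the map
$m\mapsto m\otimes s$ induces an isomorphism $M\to Rp_*\Phi(M)$ in $\D^b(S)$.
\end{lemma}
\begin{proof}
Let $M$ be a module. Since $\delta^2=\sigma$, the map $\delta$ on $\PP_S(E)$ is injective, and
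its cokernel is annihilated by the equation of $\CX$. So we have a functorial exact sequence
\begin{equation}\label{res}
0\to\pi^*M_{-1}(-1)\xrightarrow{\ \delta\ }\pi^*M\to i_*\Phi(M)\to0,
\end{equation}
whose second map is $m\mapsto m\otimes s$. The first two terms are exact functors of $M$,
hence so is the third, by the snake lemma. Now let $M$ be a complex, twist~\eqref{res} by
$\CO(-k)$ with $0\le k\le n-2$, and apply $R\pi_*$. By~\eqref{proj} the first term gives zero,
while the second gives $M$ for $k=0$ and zero otherwise.
\end{proof}

On quasicoherent modules, $\Phi$ has the right adjoint $G\mapsto p_*\CHom_{\CO_\CX}(\CE,G)$,
where $\CB_0$ acts through $\CE$. As $\Phi$ is exact, the adjunction passes to derived
categories, with right adjoint
$$
\Phi^!(G)=Rp_*\CHom_{\CO_\CX}(\CE,G).
$$
This functor maps $\D^b(\CX)$ to $\D^b(S,\CB_0)$, because $\CE$ is a vector bundle and $p$ is
projective.

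\begin{lemma}\label{adj}
For $G\in\CR$, evaluation at $s$ is an isomorphism $\Phi^!(G)\to Rp_*G$ in $\D^b(S)$.
\end{lemma}
\begin{proof}
By~\eqref{seq} the cone of $s$ is built from the bundles $p^*\CQ_k(k)$ with $1\le k\le n-2$.
For these we have $Rp_*\CHom(p^*\CQ_k(k),G)=\CQ_k^*\otimes Rp_*(G(-k))=0$.
\end{proof}

\begin{lemma}\label{zero}
If $G\in\CR$ and $Rp_*G=0$, then $G=0$.
\end{lemma}
\begin{proof}
We may assume that $S$ is affine and that $E$ has an adapted basis. As $\sigma$ is monic in
$x_n$, the sections $x_1,\dots,x_{n-1}$ have no common zero on $\CX$. So their Koszul complex
$$
0\to\CO_\CX(m-n+1)\to\dots\to\CO_\CX(m-1)^{\oplus(n-1)}\to\CO_\CX(m)\to0
$$
is exact for every $m$. By assumption $R\Gamma(\CX,G(m))=0$ for the $n-1$ consecutive values
$m=2-n,\dots,0$. Tensoring the Koszul complex with $G$, we get this vanishing for all $m\ge0$
by induction. For $m\gg0$ the cohomology sheaves of $G(m)$ are globally generated and have no
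higher cohomology. Their spaces of sections are then the cohomology groups of
$R\Gamma(\CX,G(m))$, so the sheaves vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{blocks} and~\ref{phi}, it remains to show that $\Phi:\D^b(S,\CB_0)\to\CR$ is
an equivalence. The unit of the adjunction is induced by $m\mapsto(e\mapsto m\otimes e)$.
So its composition with evaluation at $s$,
$$
M\to\Phi^!\Phi(M)\to Rp_*\Phi(M),
$$
is the isomorphism of Lemma~\ref{phi}. The second arrow is an isomorphism by Lemma~\ref{adj}.
Hence the unit is a quasi-isomorphism, and $\Phi$ is fully faithful. By Lemmas~\ref{adj}
and~\ref{zero}, the functor $\Phi^!$ kills no nonzero object of $\CR$. We conclude by
Lemma~\ref{sod}.
\end{proof}

\section{The double Veronese variety and intersections of quadrics}

Let $W$ be a vector space of dimension $n\ge2$ over a field $\kk$, and let $L\subset S^2W^*$ be
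a subspace of dimension $r\ge1$. We apply the preceding sections to
$$
S=\PP(L),\qquad E=W\otimes\CO_S,\qquad\CL=\CO_S(-1).
$$
Then $\CX\subset\PP(W)\times S$ is a divisor of bidegree $(2,1)$. We write $(a,b)$ for the
twist by $\CO(a)\boxtimes\CO(b)$.

\subsection{Homological Projective Duality}

Take $L=S^2W^*$, so that $\CX$ is the universal hyperplane section for the double Veronese
embedding. Cut Beilinson's collection $\CO(-1),\CO,\dots,\CO(n-2)$ on $\PP(W)$ \cite{Be} into
$h=\lceil n/2\rceil$ consecutive pairs, with a single bundle at the end if $n$ is odd.
This gives a Lefschetz decomposition
\begin{equation}\label{lef}
\D^b(\PP(W))=\langle\CA_0,\CA_1(2),\dots,\CA_{h-1}(2h-2)\rangle,
\end{equation}
where $\CA_k=\langle\CO(-1),\CO\rangle$, except that $\CA_{h-1}=\langle\CO(-1)\rangle$ for odd
$n$. By definition~\cite{K2}, a variety $Y$ over $S$, possibly noncommutative, is
{\sf Homologically Projectively Dual} to $\PP(W)$ with respect to~\eqref{lef} if some kernel
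on $\CX\times_SY$ defines a fully faithful functor $\D^b(Y)\to\D^b(\CX)$ for which
$$
\D^b(\CX)=\langle\D^b(Y),\CA_1(2)\boxtimes\D^b(S),\dots,\CA_{h-1}(2h-2)\boxtimes\D^b(S)\rangle.
$$

\begin{theorem}\label{hpd}
With respect to~\eqref{lef}, the double Veronese embedding of $\PP(W)$ has
$Y=(\PP(S^2W^*),\CB_0)$ as its Homological Projective Dual.
\end{theorem}
\begin{proof}
Being exact, $\Phi$ equals its left derived functor, which is the functor with kernel $\CE$ on
$\CX\times_SY=(\CX,p^*\CB_0)$. The required decomposition is that of Theorem~\ref{main}, with
the copies of $\D^b(S)$ grouped in pairs.
\end{proof}

\subsection{Complete intersections}

Let $L$ be arbitrary again. Assume that its base locus $X\subset\PP(W)$ has codimension $r$ or
is empty, and put $d=n-2r$.

\begin{theorem}\label{ci}
There are semiorthogonal decompositions
\begin{align*}
\D^b(X)&=\langle\D^b(S,\CB_0),\CO_X(1),\dots,\CO_X(d)\rangle&&\text{if $d\ge0$,}\\
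\D^b(S,\CB_0)&=\langle\CB_d,\dots,\CB_{-1},\D^b(X)\rangle&&\text{if $d\le0$.}
\end{align*}
In particular, $\D^b(X)\cong\D^b(S,\CB_0)$ if $d=0$.
\end{theorem}

Consider the embedding $\iota:X\times S\to\CX$ and the projections $\tau:X\times S\to X$ and
$\rho:\CX\to\PP(W)$. The equations of $X$ form a section of $L^*\otimes\CO(2,0)$. On $\CX$ it
lies in the subbundle $\CO(2)\boxtimes\Omega_S(1)$ of rank $r-1$, and as a section of this
subbundle it is regular, with zero locus $X\times S$. So we have a functor $J$ and its right
adjoint $K$,
$$
J=R\tau_*L\iota^*:\D^b(\CX)\to\D^b(X),\qquad K(H)=\iota_*\tau^*H(0,-r)[r-1].
$$
We use Orlov's theorem \cite[Propositions 2.2 and 2.10]{O1}, which holds for the zero scheme
of any regular section of a vector bundle on a smooth variety. In our case, after a twist by
$\CO(0,-r)$, it states that
\begin{equation}\label{orlov}
\D^b(\CX)=\big\langle K(\D^b(X)),\ L\rho^*\D^b(\PP(W))(0,1-r),\ \dots,\
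L\rho^*\D^b(\PP(W))(0,-1)\big\rangle,
\end{equation}
and that each of the functors displayed is fully faithful. We will study
$$
\Theta=J\circ\Phi:\D^b(S,\CB_0)\to\D^b(X).
$$

Since $\FB/\CL^*\FB=\Lambda^\bullet E$, the filtration of $\CQ_k$ by powers of $t$ has quotients
$\Lambda^{k+2c}W\otimes\CO_S(-c)$ with $c\ge1$. If $k>d$, only $c<r$ can occur. If $k=d$, there
is also one copy of $\CO_S(-r)$. Hence
\begin{equation}\label{hq}
R\Gamma(S,\CQ_k)=0\ \text{ for $k>d$},\qquad R\Gamma(S,\CQ_d)\cong\kk[1-r].
\end{equation}
We have $\RHom(\CB_l,M)=R\Gamma(S,M_{-l})$, so~\eqref{qk} and~\eqref{hq} show that
$\CB_d,\dots,\CB_{-1}$ is an exceptional collection. The Koszul resolution of $\CO_X$ on
$\PP(W)$ shows the same for $\CO_X(1),\dots,\CO_X(d)$. Here the first collection is empty if
$d\ge0$, and the second if $d\le0$. Denote their right orthogonals by
$$
\CC_S=\langle\CB_d,\dots,\CB_{-1}\rangle^\perp\subset\D^b(S,\CB_0),\qquad
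\CC_X=\langle\CO_X(1),\dots,\CO_X(d)\rangle^\perp\subset\D^b(X).
$$

\begin{lemma}\label{theta}
The functor $\Theta$ takes values in $\CC_X$ and kills $\CB_d,\dots,\CB_{-1}$. Every $\CO_X(k)$
with $k\ge1$ is built from $\CO_X(1),\dots,\CO_X(d)$ and objects in the image of $\Theta$.
\end{lemma}
\begin{proof}
Let $G\in\CR$ and $1\le k\le d$. The Koszul resolution of $\iota_*\CO_{X\times S}$ shows that
$R\Gamma(X,J(G)(-k))$ is built from complexes $R\Gamma(\CX,G(-k-2l,0)\otimes p^*V_l)$, where
$0\le l\le r-1$ and the $V_l$ are vector bundles on $S$. These vanish because
$1\le k+2l\le n-2$. So $\Theta$ takes values in $\CC_X$.

For $m<0$, the sheaf $\Phi(\CB_m)$ is the cokernel of $p^*\CQ_{m-1}(-1,0)\to p^*\CQ_m$
by~\eqref{qk}. A twist of the Clifford complex therefore gives it a finite right resolution with
terms $p^*\CQ_k(k-m,0)$, $k>m$. The functor $J$ takes these terms to
$R\Gamma(S,\CQ_k)\otimes\CO_X(k-m)$. If $d\le m<0$, they all vanish by~\eqref{hq}.
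If $m<\min(d,0)$, then~\eqref{hq} shows that $\CO_X(d-m)$ is built from $\Theta(\CB_m)$ and
$\CO_X(1),\dots,\CO_X(d-m-1)$. Here $d-m$ takes every value greater than $\max(d,0)$, so the
last claim follows by induction.
\end{proof}

\begin{proposition}\label{ff}
The functor $\Theta$ is fully faithful on $\CC_S$.
\end{proposition}
\begin{proof}
Let $M\in\CC_S$, $G=\Phi(M)$ and $F\in\CR$. By Theorem~\ref{main}, it suffices to show that
$J:\Hom(F,G)\to\Hom(JF,JG)$ is bijective. Let $G\to G'$ be the projection to the first
component of~\eqref{orlov}, and let $L\rho^*H_c(0,-c)$, $1\le c\le r-1$, be the other components
of $G$. We claim that
\begin{equation}\label{window}
H_c\ \text{ is built from the bundles }\ \CO(a)\ \text{ with }\ -d-2c<a\le0.
\end{equation}

Apply the functor $R\rho_*(-\otimes\CO(0,c))$ to the components of $G$. By semiorthogonality
it kills $G'$ and the components of index greater than $c$. It takes the component of index $c$
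to $H_c$. It takes a component of index $c'<c$ to $H_{c'}\otimes^LR\rho_*\CO_\CX(0,c-c')$, which
is built from $H_{c'}$ and $H_{c'}(-2)$ because $\CX$ has bidegree $(2,1)$. By induction on $c$,
it is therefore enough to prove~\eqref{window} with $R\rho_*(G(0,c))$ in place of $H_c$.
By~\eqref{res}, this object is built from
$$
R\Gamma(S,M_{2c+a})\otimes\CO(a),\qquad a=-1,0.
$$
As $M\in\CC_S$ and $2c+a\ge1$, the first factor vanishes unless $2c+a>-d$.
This proves~\eqref{window}.

Since $-d-2c\ge2-n$, the cone of $G\to G'$ is built from bundles $\CO(a,-c)$ with
$3-n\le a\le0$ and $1\le c\le r-1$. The functor $J$ kills these bundles, since
$R\Gamma(S,\CO_S(-c))=0$. So does $\RHom(F,-)$: we have $\omega_\CX=\CO(2-n,1-r)$, so by Serre
duality $\RHom(F,\CO(a,-c))$ is dual, up to shift, to $R\Gamma(\CX,F(2-n-a,1-r+c))$, which
vanishes as $F\in\CR$. We may thus replace $G$ by $G'$. For $G'$ in the image of $K$ the map
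$\Hom(F,G')\to\Hom(JF,JG')$ is bijective, because $K$ is a fully faithful right adjoint of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci}]
We have a fully faithful functor $\Theta:\CC_S\to\CC_X$. The right adjoint $\Phi^!K$ of $\Theta$
takes values in $\CC_S$, since $\Theta$ kills $\CB_d,\dots,\CB_{-1}$. If it kills $H\in\CC_X$,
then $\RHom(\CO_X(k),H)=0$ for all $k\ge1$ by Lemma~\ref{theta}. Beilinson's theorem, applied to
the pushforward of $H$ to $\PP(W)$, gives $H=0$. By Lemma~\ref{sod} we get $\CC_S\cong\CC_X$,
together with the decompositions
$$
\D^b(X)=\langle\CC_X,\CO_X(1),\dots,\CO_X(d)\rangle,\qquad
\D^b(S,\CB_0)=\langle\CC_S,\CB_d,\dots,\CB_{-1}\rangle.
$$
This settles the case $d\ge0$.

For $d<0$ it remains to move $\CC_S\cong\D^b(X)$ to the right. The sheaf $\Phi(\CB_m)$ is locally
isomorphic to $\CE$, hence locally free. So $\RHom(M,\CB_m)=\RHom(\Phi(M),\Phi(\CB_m))$ has
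finite total dimension for every $M\in\D^b(S,\CB_0)$, by Serre duality on $\CX$.
Lemma~\ref{sod} in the opposite category then gives
$\D^b(S,\CB_0)=\langle\CB_d,\dots,\CB_{-1},\CC'\rangle$, where $\CC'$ is the left orthogonal to
the collection. Both $\CC'$ and $\CC_S$ are equivalent to the quotient of $\D^b(S,\CB_0)$ by
$\langle\CB_d,\dots,\CB_{-1}\rangle$, so $\CC'\cong\D^b(X)$.
\end{proof}

\end{document}
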